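# Squares, sums of S-units and Hilbert's irreducibility theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a finite set $S$ of primes, and let $\Gamma$ be the group of $S$-units, the rational numbers $\pm\prod_{p\in S}p^{e_p}$ with $e_p\in\mathbb Z$. Cohen [C] gave the following quantitative form of Hilbert's irreducibility theorem.

**Theorem A.** *If $f\in\mathbb Z[T,Y]$ has degree $d$ in $Y$ and Galois group $\mathfrak S_d$ over $\mathbb Q(T)$, then $f(t,Y)$ has Galois group $\mathfrak S_d$ for all but $O(X^{1/2}\log X)$ integers $t$ with $|t|\le X$.*

When the coefficients of $f$ depend on $S$-units there are infinitely many polynomials to consider. The problem is then to count the $t$ that are exceptional for at least one of them. Two basic cases ask for the number of $t$ for which one can solve
$$y^2=2^a+3^b+t\qquad(a,b\ge0) \tag{1}$$
or
$$y^2=u^2+tu+v+1\qquad(u,v\in\Gamma). \tag{2}$$
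No bound for the size of a solution in terms of $t$ is known, so one cannot just add up the estimates of Theorem A.

Much is known when fewer terms are present. See [Bu] for the difference between a square and one $S$-unit, and [BB] for squares that are sums of two $S$-units. Sums of $S$-units with no square are counted in [FTZ]. Corvaja and Zannier [CZ1] treat longer equations by the Subspace Theorem when one term dominates, but this need not happen in (1) or (2). They singled out (1) with $t=1$, which Leitner [Le] then solved by arguments special to that equation. Equation (2) describes the integral points on the complement of a conic and two lines. This is a well-known open case of the Lang–Vojta conjecture, whose function field version is treated in [CZ2]. We know of no earlier bound $O(X^{1-\delta})$ for the number of $|t|\le X$ for which (1) or (2) is soluble.

We prove that both numbers are $O(X^{0.587})$. With a theorem on shifted primes from the recent preprint [O], we obtain the exact exponent: both numbers are $X^{1/2+o(1)}$. Using the same theorem, we show that the exponent $1/2$ of Theorem A holds for all $S$-unit parameters at once, in any family whose geometric Galois group is always $\mathfrak S_d$. Published results alone give $0.649$ there. We also show that any thin set, translated by all values of a polynomial at $S$-units, remains sparse with a power saving. It follows that almost all covers of a torus given by monic equations have no $S$-integral point.

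The set $S$ is fixed before $t$ is chosen, and we prove nothing about the number of solutions when $t$ is exceptional. The preprint [O] is used only where it is named.

Sieving by primes $p$ for which $p-1$ has only small prime factors, and then summing over the residue classes of an unbounded exponent, is a technique of Ford, Konyagin and Pomerance [FKP, §3]. Moduli of a similar kind are applied to sums of $S$-units in [DH] and [BeH], and appear in Poonen's heuristic [Po] for curves. The use of the large sieve for Galois groups and thin sets is due to Gallagher [G], Cohen [C] and Serre [S1]. Lemma 6 is a form of Heath-Brown's square sieve [HB].

## 2. Preliminary results

Write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$. We call $\theta\in(0,1)$ *admissible for a set $\mathcal Q$ of primes* if
$$\#\{p\in\mathcal Q:\ p\le z,\ P(p-1)\le z^\theta\}=z^{1-o(1)}\qquad(z\to\infty).$$
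Deleting finitely many primes from $\mathcal Q$ does not affect this. When $\mathcal Q$ is the set of all primes we say simply that $\theta$ is *admissible*.

Baker and Harman [BaH, Theorem 1] proved that for large $z$ at least $z/(\log z)^{O(1)}$ primes $p\le z$ satisfy $P(p-1)\le z^{0.2961}$. So $0.2961$ is admissible. Lichtman [Li] lowered this to $0.2844$. The theorem of [O] states that for each fixed $\delta>0$ there are at least $x^{1-o(1)}$ primes $p\in(2x,5x]$ with $P(p-1)\le x^\delta$. It makes every $\theta\in(0,1)$ admissible.

**Lemma 1.** *Let $\mathcal P$ be a finite set of primes outside $S$, let $M$ be their product, and let $L$ be the least common multiple of the numbers $p-1$ with $p\in\mathcal P$. Then $\Gamma$ occupies at most $2L^{|S|}$ classes modulo $M$. If $p\le z$ and $P(p-1)\le z^\theta$ for all $p\in\mathcal P$, then $\log L\le z^\theta\log z$.*

*Proof.* By Fermat's theorem, the class of an $S$-unit modulo $M$ is determined by its sign and its exponents modulo $L$. For the second assertion, argue as in [FKP]: $L$ has at most $z^\theta$ distinct prime factors, and each prime power dividing $L$ is less than $z$. ∎

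**Lemma 2.** *Fix $A>1$ and $\beta>0$, let $X\to\infty$, and put*
$$z=(\log X)^A,\qquad j=\lfloor\beta\log X/\log z\rfloor .$$
*Let $\mathcal P$ be a set of $z^{1-o(1)}$ primes not exceeding $z$, and let $\mathcal D$ be the set of products of $j$ distinct members of $\mathcal P$. Then $j=o(\log X)$, each member of $\mathcal D$ is at most $X^\beta$, and*
$$|\mathcal D|\ge X^{\beta(1-1/A)-o(1)}.$$

*Proof.* We have $j\ll\log X/\log\log X$ and $X^\beta/z<z^j\le X^\beta$. This gives the first two assertions. For large $X$ we also have $j\le\log X=z^{1/A}\le|\mathcal P|$, so
$$|\mathcal D|=\binom{|\mathcal P|}{j}\ge\Big(\frac{|\mathcal P|}{j}\Big)^j\ge z^{j(1-1/A-o(1))}=X^{\beta(1-1/A)-o(1)}.\qquad∎$$

We use the large sieve in the following form [S1, §12.1]. Let $\mathcal A\subset\mathbb Z^n$ lie in a cube of side $X\ge1$. Suppose that for each prime $p$ it occupies at most $(1-\omega_p)p^n$ classes modulo $p$, where $0\le\omega_p<1$. Then
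$$|\mathcal A|\ll_n X^n\Big(\sum_{q\le\sqrt X}\mu^2(q)\prod_{p\mid q}\frac{\omega_p}{1-\omega_p}\Big)^{-1}. \tag{3}$$

The next lemma rests on the choice $1<A<1/\theta$. The primes up to $(\log X)^A$ are then numerous enough for (3) to save a power of $X$, while $\Gamma$ has only $X^{o(1)}$ classes modulo their product.

**Lemma 3.** *Let $n,r\ge1$, $0<\kappa<1$ and $\varepsilon>0$. Let $\theta$ be admissible for a set $\mathcal Q$ of primes outside $S$. For each $p\in\mathcal Q$ and $\mathbf v\in(\mathbb F_p^*)^r$, let $\Omega_p(\mathbf v)$ be a subset of $\mathbb F_p^n$ with at least $\kappa p^n$ elements. Let $\mathcal E$ be the set of $\mathbf t\in\mathbb Z^n$ for which there is some $\mathbf u\in\Gamma^r$ with*
$$\mathbf t\bmod p\ \notin\ \Omega_p(\mathbf u\bmod p)\qquad\text{for all }p\in\mathcal Q. \tag{4}$$
*Then any cube of side $X\ge2$ contains $O(X^{n-(1-\theta)/2+\varepsilon})$ points of $\mathcal E$. The implied constant does not depend on the cube or on the sets $\Omega_p(\mathbf v)$.*

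*Proof.* Choose $A>1$ with $\theta<1/A<\theta+\varepsilon$, and put $z=(\log X)^A$. Let $\mathcal P$ be the set of $p\in\mathcal Q$ with $p\le z$ and $P(p-1)\le z^\theta$. In the notation of Lemma 1,
$$\log L\le(\log X)^{A\theta}\log z=o(\log X).$$
Hence $\mathbf u\bmod M$ takes at most $(2L^{|S|})^r=X^{o(1)}$ values as $\mathbf u$ runs over $\Gamma^r$.

Fix one of these values, and let $\mathcal A$ be the set of $\mathbf t$ in the cube that satisfy (4) for some $\mathbf u$ in this class. For $p\in\mathcal P$ the set $\Omega_p(\mathbf u\bmod p)$ is now fixed. So (3) applies with $\omega_p=\kappa$ for $p\in\mathcal P$ and $\omega_p=0$ otherwise. By Lemma 2 with $\beta=1/2$, the sum in (3) is at least
$$\kappa^j|\mathcal D|\ge X^{(1-1/A)/2-o(1)}.$$
Thus $|\mathcal A|\le X^{n-(1-\theta)/2+\varepsilon/2+o(1)}$. None of the $o(1)$ terms depends on the cube, the class or the sets $\Omega_p(\mathbf v)$. Summing over the classes completes the proof. ∎

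## 3. A general result

Let $F\in\mathbb Z[U_1,\dots,U_r,T,Y]$ be monic of degree $d\ge2$ in $Y$. Say that $F$ is *nondegenerate* if, for every $\mathbf u\in(\mathbb C^*)^r$, the polynomial $F(\mathbf u,T,Y)$ has distinct roots and Galois group $\mathfrak S_d$ over $\mathbb C(T)$. Say that an integer $t$ is *exceptional* if, for at least one $\mathbf u\in\Gamma^r$, the polynomial $F(\mathbf u,t,Y)$ has a repeated root or has Galois group over $\mathbb Q$ smaller than $\mathfrak S_d$.

**Theorem 1.** *Let $F$ be nondegenerate, let $\theta$ be admissible, and let $\varepsilon>0$. Then any interval of length $X\ge2$ contains*
$$O_{F,S,\theta,\varepsilon}\big(X^{(1+\theta)/2+\varepsilon}\big)$$
*exceptional integers. In particular their number is $O(X^{0.649})$, and with the theorem of* [O] *it is $O(X^{1/2+\varepsilon})$.*

Remark 1. The polynomial $Y^2-G(\mathbf U,T)$ is nondegenerate exactly when no $G(\mathbf u,T)$ with $\mathbf u\in(\mathbb C^*)^r$ is a square in $\mathbb C[T]$. This covers (1) and (2). The example $Y^2-T-U_1$ shows that the exponent $1/2$ cannot be lowered.

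Remark 2. A condition on the individual polynomials $F(\mathbf u,T,Y)$ is needed. If just one of them, with $\mathbf u\in\Gamma^r$, is reducible over $\mathbb Q(T)$, then every $t$ is exceptional.

Let $\lambda$ be a partition of $d$. A polynomial over $\mathbb F_p$ has *type* $\lambda$ if it is squarefree and the degrees of its irreducible factors are the parts of $\lambda$.

**Lemma 4.** *Let $F$ be nondegenerate. There is a number $p_0$ such that for every prime $p>p_0$, every $\mathbf v\in(\mathbb F_p^*)^r$ and every partition $\lambda$ of $d$, the polynomial $F(\mathbf v,t,Y)$ has type $\lambda$ for at least $p/(2\,d!)$ values $t\in\mathbb F_p$.*

*Proof.* Let $\Delta(\mathbf U,T)$ be the discriminant of $F$ with respect to $Y$, and let $y_1,\dots,y_d$ be the roots. By the theorem on symmetric functions, the resolvent
$$R=\prod_{\sigma\in\mathfrak S_d}\big(Z-W_1y_{\sigma(1)}-\dots-W_dy_{\sigma(d)}\big)$$
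lies in $\mathbb Z[\mathbf U,T,\mathbf W,Z]$.

Let $k$ be an algebraically closed field, and let $\mathbf v\in(k^*)^r$ satisfy $\Delta(\mathbf v,T)\ne0$. The Galois group of $F(\mathbf v,T,Y)$ over $k(T)$ acts freely on the $d!$ distinct linear factors of $R(\mathbf v,T,\mathbf W,Z)$. So this group is $\mathfrak S_d$ if and only if $R(\mathbf v,T,\mathbf W,Z)$ is irreducible over $k(T)$. As $R$ is monic in $Z$, that is the same as irreducibility in $k[T,\mathbf W,Z]$.

Consider the assertion that, for all $\mathbf v\in(k^*)^r$, the polynomial $\Delta(\mathbf v,T)$ is nonzero and $R(\mathbf v,T,\mathbf W,Z)$ is irreducible. The degrees of possible factors are bounded, so this is a first-order sentence about the field $k$. It holds for $k=\mathbb C$ by hypothesis. By the Lefschetz principle it holds for $k=\overline{\mathbb F}_p$ for all large $p$.

Take such a prime $p>d$, and let $\mathbf v\in(\mathbb F_p^*)^r$. The splitting field of $F(\mathbf v,T,Y)$ over $\mathbb F_p(T)$ then has Galois group $\mathfrak S_d$ and constant field $\mathbb F_p$. It is tamely ramified, and unramified away from $\infty$ and the zeros of $\Delta(\mathbf v,T)$. By the Riemann–Hurwitz formula its genus is $O_F(1)$.

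Let $C_\lambda\subset\mathfrak S_d$ be the conjugacy class of cycle type $\lambda$. The Chebotarev theorem for function fields [FJ, Proposition 6.4.8] shows that the number of unramified places of degree one with Frobenius class $C_\lambda$ is
$$\frac{|C_\lambda|}{d!}\,p+O_F(\sqrt p).$$
All but $O_F(1)$ of these places are points $t\in\mathbb F_p$ with $\Delta(\mathbf v,t)\ne0$, and for those $F(\mathbf v,t,Y)$ has type $\lambda$. ∎

*Proof of Theorem 1.* Let $t$ be exceptional, with a corresponding $\mathbf u\in\Gamma^r$. We claim that for some partition $\lambda$, no reduction of $F(\mathbf u,t,Y)$ modulo a prime $p\notin S$ has type $\lambda$.

If there is a repeated root, any $\lambda$ will do. Otherwise the Galois group is a proper subgroup of $\mathfrak S_d$, so by Jordan's theorem it misses some class $C_\lambda$. By Dedekind's theorem, a reduction of type $\lambda$ would give an element of the Galois group in $C_\lambda$. This proves the claim.

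For each $\lambda$, apply Lemma 3 with $n=1$ and $\kappa=1/(2\,d!)$. Take $\mathcal Q$ to be the set of primes $p>p_0$ outside $S$, and put
$$\Omega_p(\mathbf v)=\{t\in\mathbb F_p:\ F(\mathbf v,t,Y)\text{ has type }\lambda\}.$$
Lemma 4 shows that these sets are large enough. By the claim, each exceptional integer belongs to one of the finitely many resulting sets $\mathcal E$. ∎

If the $S$-units enter by translation, no hypothesis on Galois groups is needed. Recall that a subset of $\mathbb Q^n$ is *thin* if it lies in a finite union of proper subvarieties and of sets $\pi(V(\mathbb Q))$. Here $V$ is an absolutely irreducible variety of dimension $n$, and $\pi:V\to\mathbb A^n$ is dominant of degree at least $2$.

**Theorem 2.** *For each thin set $\mathcal T\subset\mathbb Q^n$ there is a number $\delta>0$ with the following property. For any $\mathbf f\in\mathbb Z[U_1,\dots,U_r]^n$, the set $\mathcal T+\mathbf f(\Gamma^r)$ has $O(X^{n-\delta})$ integer points in any cube of side $X\ge2$. The implied constant depends only on $\mathcal T$, $S$ and $r$.*

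**Corollary.** *Fix $d\ge2$, $r$ and $D$. Consider the polynomials*
$$F=Y^d+a_1(\mathbf U)Y^{d-1}+\dots+a_d(\mathbf U),$$
*where each $a_i\in\mathbb Z[U_1,\dots,U_r]$ has degree at most $D$ and coefficients in $[-X,X]$. For all but a proportion $O(X^{-\delta})$ of them, where $\delta=\delta(d)>0$, the polynomial $F(\mathbf u,Y)$ has Galois group $\mathfrak S_d$ for every $\mathbf u\in\Gamma^r$. In particular, $F(\mathbf u,y)=0$ then has no solution with $\mathbf u\in\Gamma^r$ and $y\in\mathbb Q$.*

**Lemma 5.** *Let $K/\mathbb Q$ be a finite Galois extension. Then some $\theta<1$ is admissible for the set of primes that split completely in $K$.*

*Proof.* We use an argument of Erdős [E]. Let $0<\eta\le1/2$. If $p\le z$ and $P(p-1)>z^{1-\eta}$, then $p=aq+1$ with $q$ prime and $a<z^\eta$. By the upper bound sieve [HR, Theorem 3.12], the number of such $p$ is
$$\ll\sum_{a<z^\eta}\frac{z}{\phi(a)\log^2(z/a)} .$$
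For large $z$ it is therefore at most $C\eta z/\log z$, with an absolute constant $C\ge1$.

The number of primes $p\le z$ that split completely in $K$ is asymptotic to $z/([K:\mathbb Q]\log z)$. So we may take $\theta=1-\eta$ with $\eta=1/(2C[K:\mathbb Q])$. ∎

*Proof of Theorem 2.* Let $\mathcal T_p\subset\mathbb F_p^n$ be the reduction of the set of $p$-integral points of $\mathcal T$. By [S2, Theorem 3.6.2], there are a finite Galois extension $K/\mathbb Q$ and a number $\kappa\in(0,1)$ such that $|\mathcal T_p|\le(1-\kappa)p^n$ for all large $p$ that split completely in $K$. Let $\mathcal Q$ consist of those primes that are outside $S$, and take $\theta$ from Lemma 5.

Let $\Omega_p(\mathbf v)$ be the complement of $\mathcal T_p+\mathbf f(\mathbf v)$ in $\mathbb F_p^n$. Suppose that $\mathbf t\in\mathbb Z^n$ and that $\mathbf t-\mathbf f(\mathbf u)\in\mathcal T$ for some $\mathbf u\in\Gamma^r$. This point of $\mathcal T$ is $p$-integral for every $p\in\mathcal Q$, so (4) holds. Lemma 3 gives the theorem with $\delta=(1-\theta)/3$. ∎

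*Proof of the Corollary.* The coefficient vectors of the monic polynomials of degree $d$ whose Galois group is not $\mathfrak S_d$ form a thin subset $\mathcal T$ of $\mathbb Q^d$ [S2, §3.3]. Fix all coefficients of $\mathbf a=(a_1,\dots,a_d)$ except the vector $\mathbf t=\mathbf a(\mathbf 0)$ of constant terms. The map $\mathbf f=\mathbf a(\mathbf 0)-\mathbf a(\mathbf U)$ is then fixed. The conclusion can fail only if $\mathbf t\in\mathcal T+\mathbf f(\Gamma^r)$. By Theorem 2 this happens for $O(X^{d-\delta})$ vectors $\mathbf t$, uniformly in $\mathbf f$. ∎

## 4. A sharper result for squares

**Theorem 3.** *Let $k\ge1$, let $\theta$ be admissible, and let $\varepsilon>0$. Then any interval of length $X\ge2$ contains*
$$O_{S,k,\theta,\varepsilon}\big(X^{1/(2-\theta)+\varepsilon}\big)$$
*integers of the form $u_0y^2+u_1+\dots+u_k$ with $y\in\mathbb Q$ and $u_0,\dots,u_k\in\Gamma$.*

**Corollary.** *Let $N(X)$ be the number of integers $|t|\le X$ for which* (1) *is soluble, or the number for which* (2) *is soluble. Then*
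$$X^{1/2}\ll N(X)\ll X^{0.587}.$$
*With the theorem of* [O], *we have $N(X)=X^{1/2+o(1)}$.*

Indeed, the two equations can be written as
$$t=y^2-2^a-3^b\qquad\text{and}\qquad t=u^{-1}y^2-u-vu^{-1}-u^{-1}.$$
So Theorem 3 gives the upper bounds, since $1/(2-0.2961)<0.587$. The values $t=y^2-2$ and $t=y^2-3$, respectively, give the lower bound.

**Lemma 6.** *Fix $A>1$, and put $\beta=1/(2-1/A)$ and $z=(\log X)^A$. Let $\mathcal P$ be a set of $z^{1-o(1)}$ odd primes not exceeding $z$. Let $v$ and $s$ be integers, with $v$ divisible by no member of $\mathcal P$, and let $I$ be an interval of length $X$. Then at most $X^{\beta+o(1)}$ integers $t\in I$ satisfy*
$$\Big(\frac{v(t-s)}{p}\Big)\ne-1\qquad\text{for all }p\in\mathcal P. \tag{5}$$
*This holds uniformly in $v$, $s$ and $I$.*

*Proof.* Write $m=|\mathcal P|$, and note that $m>6\log X$ for large $X$.

Since $s$ may be very large, we first deal with the $t\in I$ for which $t-s$ is divisible by more than $m/2$ members of $\mathcal P$. If $t\ne t'$ lie in $I$, then at most $\log X$ odd primes divide both $t-s$ and $t'-s$. Three such integers would therefore account for more than $3m/2-3\log X>m$ members of $\mathcal P$. So there are at most two of them.

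Let $\mathcal A$ be the set of the other $t\in I$ that satisfy (5). Take $j$ and $\mathcal D$ as in Lemma 2, and use Jacobi symbols to define
$$w(t)=\sum_{q\in\mathcal D}\Big(\frac{v(t-s)}{q}\Big).$$
For $t\in\mathcal A$, the sum $w(t)$ counts the $q\in\mathcal D$ that are coprime to $t-s$. Since $j\le m/6$, we get
$$w(t)\ge\binom{\lceil m/2\rceil}{j}\ge\Big(\frac{m/2-j}{m}\Big)^j\binom mj\ge3^{-j}|\mathcal D|.$$

If $q$ and $q'$ are distinct members of $\mathcal D$, then $qq'$ is odd and is not a square. Hence $\big(\frac{\cdot}{qq'}\big)$ is a nonprincipal character to a modulus at most $X^{2\beta}$. By the Pólya–Vinogradov inequality, its sum over any interval is $O(X^\beta\log X)$. Expanding the square, we obtain
$$9^{-j}|\mathcal D|^2|\mathcal A|\le\sum_{t\in I}w(t)^2\ll|\mathcal D|X+|\mathcal D|^2X^\beta\log X .$$
By Lemma 2, we have $9^j=X^{o(1)}$ and
$$X/|\mathcal D|\le X^{1-\beta(1-1/A)+o(1)}=X^{\beta+o(1)}.$$
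Thus $|\mathcal A|\le X^{\beta+o(1)}$. ∎

*Proof of Theorem 3.* Choose $A\in(1,1/\theta)$ such that
$$\beta=\frac1{2-1/A}<\frac1{2-\theta}+\varepsilon .$$
Put $z=(\log X)^A$. Let $\mathcal P$ be the set of odd primes $p\le z$ outside $S$ with $P(p-1)\le z^\theta$, and let $M$ be their product. Since $A\theta<1$, Lemma 1 shows that the pair $(u_0,\ u_1+\dots+u_k)$ takes $X^{o(1)}$ values modulo $M$. Fix one of them, and represent it by integers $(v,s)$.

If an integer $t=u_0y^2+u_1+\dots+u_k$ arises from this value, then
$$u_0(t-u_1-\dots-u_k)=(u_0y)^2 .$$
For $p\in\mathcal P$ the left side is $p$-integral, and hence so is $u_0y$. Reducing modulo $p$ gives (5). By Lemma 6, the interval contains at most $X^{\beta+o(1)}$ such $t$. Summing over $(v,s)$ proves the theorem. ∎

Finally we let the number of $S$-units grow. If $S$ is not empty, expansion in a base $p\in S$ writes every positive integer up to $X$ as a sum of $O_S(\log X)$ $S$-units. For almost all integers, allowing an arbitrarily large square as an extra term saves very little. The argument is the one used in [DH] for sums without a square.

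**Theorem 4.** *There is an absolute constant $c>0$ with the following property. Suppose that $X$ is large, $S$ is not empty, $k\ge1$, and*
$$k|S|\le\frac{c\log X}{(\log\log X\,\log\log\log X)^2}.$$
*Then, for some $M\le X$, the integers of the form $y^2+u_1+\dots+u_k$ with $y\in\mathbb Q$ and $u_i\in\Gamma\cup\{0\}$ occupy at most $M/\log X$ classes modulo $M$. In particular, at most $2X/\log X$ of them lie in $[1,X]$.*

*Proof.* By [APR, Proposition 10], there is an absolute constant $c_1>0$ such that, for every large $x$, some positive integer $L_0\le x$ is divisible by $p-1$ for at least $\exp(c_1\log x/\log\log x)$ primes $p$. Put $C=4/c_1$, and define $x$ by
$$\log x=C\log\log X\,\log\log\log X .$$
For large $X$ this supplies at least $(\log X)^2$ primes, all at most $x+1$. Since $|S|\le\log X$, we can select
$$m=\lfloor\log X/\log(x+1)\rfloor\ge\frac{\log X}{2\log x}$$
of them that are odd and outside $S$. Their product $M$ is at most $X$.

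By Lemma 1, the sums $u_1+\dots+u_k$ occupy at most $(2x^{|S|}+1)^k\le x^{2k|S|}$ classes modulo $M$. In a representation of an integer, $y$ is integral at each prime dividing $M$. So $y^2$ lies in one of $\prod_{p\mid M}(p+1)/2\le(2/3)^mM$ classes.

Take $c=1/(20C^2)$, so that $2k|S|\log x\le m/5$. The number of classes occupied is then at most
$$e^{m/5}(2/3)^mM\le e^{-m/5}M\le M/\log X.\qquad∎$$

**Question.** *Do the integers $t$ for which $y^2=t(2^a+3^b-2)$ has a solution with $y\ne0$ have density zero?*

Theorem 1 does not apply here, because the family degenerates at $a=b=0$.
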